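\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rR}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Mi}{\mathcal{M}_\infty}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}

\title{Steady-state tails at all levels for a multi-server queue\\ in the Halfin-Whitt regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary GI/GI/$n$ queue in the Halfin-Whitt regime when the number of servers and the level of congestion grow together, with no restriction on their relative speed. If the service time has an exponential moment, the limiting distribution approximates the tails of the queue length and waiting time with a relative error that vanishes uniformly over all levels, once the level is measured with the decay rate of the $n$th system. This proves a conjecture of Gamarnik and Mom\v{c}ilovi\'c on exponential moments. For every nondegenerate service time with a finite mean, one explicit variational formula gives the logarithmic asymptotics at all levels. The formula shows where the heavy-traffic exponent $2\beta/(c_a^2+c_s^2)$ ceases to be valid and what replaces it.
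\end{abstract}

\section{Introduction}

In the regime of Halfin and Whitt~\cite{HW}, also called Quality- and Efficiency-Driven (QED), a queue has $n$ servers and utilization about $1-\beta/\sqrt n$. The stationary number $Q^n$ of waiting customers is then of order $\sqrt n$. Gamarnik and Mom\v{c}ilovi\'c~\cite{GM} considered lattice service times with a finite support. They proved that $Q^n/\sqrt n$ has a weak limit $\hat Q$, and that the moment generating function of $\hat Q$ has the critical exponent
\[
\theta^*=2\beta/(c_a^2+c_s^2),
\]
where $c_a$ and $c_s$ are the coefficients of variation of interarrival and service times. They conjectured that this exponent is valid for a broad class of service times. They also conjectured that $\theta^*$ is the threshold for the boundedness of $\E e^{\theta Q^n/\sqrt n}$.

Later work has gone in two directions. In the first, $n$ tends to infinity before the level does. Reed~\cite{Reed} found the process limit for general service times, and Aghajani and Ramanan~\cite{AR} proved convergence of stationary distributions under smoothness and moment conditions. Gamarnik and Goldberg~\cite{GG} bounded the limiting tail with exponent $\theta^*$ under $2+\eps$ moments. Goldberg and Li~\cite{GL} obtained a Weibull-type bound for Pareto service times of infinite variance. Both papers match their bounds only for Poisson arrivals. In the second direction $n$ is fixed; see Sadowsky and Szpankowski~\cite{SS} for light tails and Foss and Korshunov~\cite{FK} for heavy tails. Joint limits have been studied for one server~\cite{OBG}, for Markovian systems~\cite{JHM}, and for moderate deviations in which the spare capacity grows with the level~\cite{Puh}.

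In this paper the level is an arbitrary function of $n$. Our first result upgrades the weak convergence in~\cite{GM} to convergence in relative error, uniformly over all levels, for all nondegenerate light-tailed service times. Our second result determines $\log\pr[Q^n>k]$ to first order whenever $n$ and $k/\sqrt n$ tend to infinity, assuming only that the service time is nondegenerate and has a finite mean. Both conjectures of~\cite{GM} follow. The proofs borrow the comparison with permanently busy servers from~\cite{GG}, the exponential change of measure from~\cite{SS}, and a centering of the number in service from~\cite{Reed}. The localization in Section~\ref{sec:p1} is in the spirit of Pickands' double-sum method~\cite{Pic}.

We write $C,c$ for positive constants that do not depend on $n$ or on the level, and $f\asymp g$ if $cg\le f\le Cg$. All bounds are asserted for large $n$, and integer parts in indices are omitted. As in~\cite{GM}, $X^n\in\Mi$ means that $\limsup_n\E e^{\theta X^n}<\infty$ for every $\theta>0$.

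Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the results. Section~\ref{sec:prelim} contains preliminary results, and Sections~\ref{sec:p1}--\ref{sec:p3} contain the main proofs. Standard tools, labeled (A1)--(A6), are stated in the appendix.

\section{Model}\label{sec:model}

\subsection{Queueing system description}

The $n$th system has $n$ servers and is first-come first-served.

\smallskip
{\em Service times.} The service times $S_j$ are i.i.d. copies of a variable $S>0$ whose distribution $G$ does not depend on $n$. We choose the time unit so that $\E S=1$, and assume $0<c_s^2=\Var S\le\infty$. Put
\[
\bar G=1-G,\qquad p(y)=\int_y^\infty\bar G,\qquad \ell(t)=\int_0^tp .
\]
Thus $p$ is the tail of the equilibrium service time $R$. The function $\ell$ is concave, $\ell(t)=o(t)$, and $\ell(\infty)=(1+c_s^2)/2$.

Let $0=T_0<T_1<\cdots$ be a renewal sequence with steps distributed as $S$. Let $N^0(t)=\#\{k\ge0:T_k\le t\}$ and $U(t)=\E N^0(t)$; we also regard $U$ as a measure. For real $t$, let $R_t$ be the distance from $t$ to the first $T_k>t$. If $N$ is a stationary renewal process with the same steps, then for $t\ge0$
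\begin{equation}\label{eq:ren}
\E R_t=U(t)-t=(U*p)(t)\le C\ell(t\vee1),\qquad \Var N(t)=\int_0^t(2\E R_y-1)\,dy .
\end{equation}
For $s>0$ let $\phi(u)=\E e^{-sN^0(u)}$. The renewal property and Jensen's inequality give
\begin{equation}\label{eq:phi}
0\le\log\phi(u-r)-\log\phi(u)\le sU(r\wedge u),\qquad r,u\ge0 .
\end{equation}

{\em Arrival times.} Arrivals form a stationary renewal process of rate $\lambda_n$, independent of the service times, with interarrival times distributed as $\tau>0$. We assume that the variables $(\lambda_n\tau)^2$ are uniformly integrable in $n$ and that $\Var(\lambda_n\tau)\to c_a^2\in[0,\infty)$. A fixed distribution of finite variance, rescaled by $\lambda_n$, is an example. The number of arrivals in an interval of length $t$ is denoted by $A(t)$.

\smallskip
{\em Quantities of interest.} We use the stationary version obtained by starting empty in the remote past. Customer $j$ arrives at time $t_j$ and starts service at
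\begin{equation}\label{eq:fcfs}
b_j=t_j\vee\big(\text{the $n$th largest of } b_i+S_i,\ i<j\big).
\end{equation}
The waiting time $W_j=b_j-t_j$ is distributed as $W^n$, and $Q^n$ is the time-stationary number of waiting customers. By the distributional Little's law~\cite{HN},
\begin{equation}\label{eq:little}
\pr[Q^n>k]=\pr[W^n>H_k],
\end{equation}
where $H_k$ is independent of $W^n$ and is the sum of one equilibrium and $k$ ordinary interarrival times.

\subsection{QED regime and scaling}

We assume $\beta_n=(n-\lambda_n)/\sqrt n\to\beta>0$. For independent stationary renewal processes $N_1,\dots,N_n$ with steps $S$, set
\[
\hat A(t)=\frac{A(t)-\lambda_nt}{\sqrt n},\qquad \hat N(t)=\frac1{\sqrt n}\sum_{i=1}^n(N_i(t)-t).
\]

\section{Main results}\label{sec:main}

Suppose first that $S$ has an exponential moment, that is, $\E e^{cS}<\infty$ for some $c>0$. Let $\gamma_n,s_n>0$ solve
\begin{equation}\label{eq:root}
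\E e^{\gamma_nS}=e^{s_n}=1/\E e^{-n\gamma_n\tau}.
\end{equation}
A second-order expansion shows that the solution exists for large $n$, and that $\sqrt n\gamma_n$ and $\sqrt ns_n$ tend to $\theta^*$.

Let $\xi$ be a continuous centered Gaussian process on $\rR$ with stationary increments and variance $c_a^2|u|+\Var N(|u|)$. Define
\begin{equation}\label{eq:psi}
\eta(u)=\xi(u)+\beta u,\qquad \psi(u)=\sup_{\nu}\E[\eta(u-T_\nu)\mid\xi],\qquad \hat Q=\psi(0).
\end{equation}
Here $(T_k)$ is independent of $\xi$, and $\nu$ ranges over its stopping times of finite mean.

\begin{theorem}\label{th:1}
Suppose $S$ has an exponential moment. Then $\pr[\hat Q>x]\sim C_*e^{-\theta^*x}$ as $x\to\infty$ for some $C_*\in(0,\infty)$, and, as $n\to\infty$,
\[
\sup_{k\in\mathbb Z_+}\left|\frac{\pr[Q^n>k]}{\pr[\hat Q>s_nk/\theta^*]}-1\right|\to0,\qquad
\sup_{w\ge0}\left|\frac{\pr[W^n>w]}{\pr[\hat Q>n\gamma_nw/\theta^*]}-1\right|\to0 .
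\]
\end{theorem}

\begin{proof}[Outline of the proof]
We feed the queue with the service times of $n$ permanently busy servers. On bounded time intervals the offsets between the two schedules converge to $\psi$ (Proposition~\ref{pr:local}). A long wait is attributed to the start of one long busy period. Shortly after that start, the queue is squeezed between two systems that never idle. For such systems the expected time above a level is computed uniformly in the level (Proposition~\ref{pr:green}). See Section~\ref{sec:p1}.
\end{proof}

For the service times of~\cite{GM}, $\hat Q$ is necessarily the limit found there. The theorem also gives $\pr[Q^n>k]\sim C_*e^{-s_nk}$ whenever $n$ and $k/\sqrt n$ tend to infinity, however fast $k$ grows.

The second result needs no exponential moment. Define
\begin{align*}
\Lambda_n(\theta,t)&=\theta^2\left[\frac{c_a^2-1}{2}\,t+\int_0^t(t-y)\,e^{\theta y/\sqrt n}\,p(y)\,dy\right],\\
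J_n(x)&=\inf_{t>0}\ \sup_{\theta\ge0}\ \{\theta(x+\beta t)-\Lambda_n(\theta,t)\}.
\end{align*}

\begin{theorem}\label{th:2}
For every service time as in Section~\ref{sec:model} and every sequence $x_n\to\infty$,
\[
\log\pr[Q^n>x_n\sqrt n]\ \sim\ \log\pr[\sqrt n\,W^n>x_n]\ \sim\ -J_n(x_n).
\]
\end{theorem}

\begin{proof}[Outline of the proof]
The upper bound combines the comparison of~\cite{GG} with a sharp estimate of the moment generating function of a renewal count. For the lower bound we tilt the work that an infinite-server queue would perform in a window of length $t$, and show that an excess of such work forces a long queue. See Section~\ref{sec:p2}.
\end{proof}

The inf-sup form is familiar from many-sources asymptotics~\cite{BD}. Some consequences are proved in Section~\ref{sec:p3}.

\begin{coro}\label{co}
Let $x=x_n\to\infty$.

(i) For $\theta>0$, we have $\limsup_n\E e^{\theta Q^n/\sqrt n}<\infty$ if and only if $S$ has an exponential moment and $\theta<\theta^*$.

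(ii) If $c_s<\infty$ and $x=O(\sqrt n)$, then $J_n(x)\sim\theta^*x$.

(iii) If $\bar G(y)=y^{-\alpha+o(1)}$ with $\alpha>2$, and $x\ge\sqrt n$, then
\[
J_n(x)\sim\min\big\{\theta^*x,\ \beta\sqrt n\,\log(x^{\alpha-1}/\sqrt n)\big\}.
\]

(iv) If $\bar G(y)\sim C_Sy^{-\alpha}$ with $1<\alpha<2$, and $x^{\alpha-1}=o(\sqrt n)$, then
\[
J_n(x)\sim C_S^{-1}\beta^{3-\alpha}(2-\alpha)\Big(\frac{\alpha-1}{3-\alpha}\Big)^{2-\alpha}x^{\alpha-1}.
\]
\end{coro}

Part (i) is the conjecture that follows Theorem~3 of~\cite{GM}, with a necessary and sufficient hypothesis. Part (ii) says that under a finite variance $\theta^*$ governs all queue lengths from $\sqrt n$ to order $n$. By (iii), for power tails it remains valid up to the queue length
\[
\tfrac14(\alpha-2)(c_a^2+c_s^2)\,n\log n,
\]
and no further. The second term in (iii) is the cost of occupying the $\beta\sqrt n$ spare servers with very long jobs. Letting $x_n$ grow slowly in (ii) and (iv) gives the lower bounds for non-Poisson arrivals left open in~\cite{GG} and~\cite{GL}.

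\section{Preliminary results}\label{sec:prelim}

In the first three subsections $S$ has an exponential moment. They prepare the proof of Theorem~\ref{th:1}. The last subsection prepares the proof of Theorem~\ref{th:2}.

\subsection{A saturated schedule}

Take $n$ independent two-sided renewal processes with steps $S$. One has a point at $0$ and the others are stationary. Label all their points $\cdots<\sigma_{-1}<\sigma_0=0<\sigma_1<\cdots$. Let $S_j$ be the length of the renewal interval that starts at $\sigma_j$, and let $e_j=\sigma_j+S_j$.

This is the Palm version of the superposition, so it is stationary in $j$. Since $S_0$ is independent of all intervals that start earlier, the $S_j$ are i.i.d. We use them as the service times in~\eqref{eq:fcfs}, with $t_0=0$.

Let $\bv_j$ consist of the $n$ largest $e_i$, $i<j$. Its smallest entry is $\sigma_j$. Put
\[
\eta_j=\sqrt n(t_j-\sigma_j),\qquad \delta_j=\sqrt n(b_j-\sigma_j),\qquad Y_j=\max_{j-n<i\le j}(\eta_i-\eta_j).
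\]
Then $\sqrt nW_j=\delta_j-\eta_j$. Induction in~\eqref{eq:fcfs}, from an empty start, gives
\begin{equation}\label{eq:sand}
\eta_j\le\delta_j\le\sup_{i\le j}\eta_i .
\end{equation}
The \emph{profile} of $\bv\in\rR_+^n$ and its norm are
\[
Z(r)=\frac{\#\{i:v_i>r\}-np(r)}{\sqrt n},\qquad \|Z\|=\sum_{k\ge0}\sup_{[k,k+1]}|Z| .
\]
Let $Z_j$ be the profile of $\bv_j-\sigma_j$, and let $\eta^n(u)=\eta_j$ for $\sigma_j\le u<\sigma_{j+1}$.

\begin{lemma}\label{le:sat}
(i) $(\eta^n,Z_0)\Rightarrow(\eta,Z_\infty)$, where $Z_\infty$ is continuous. The norms are $\sup_u|f(u)|/(1+|u|)$ and $\|\cdot\|$.

(ii) $\|Z_0\|\in\Mi$, and $\max_{-Ln\le j\le0}\eta_j\in\Mi$ for each $L$.

(iii) If $0<\theta<\theta^*$, then $\E e^{-\theta\eta_j}\le Ce^{-cj/n}$ for $j\ge0$.
\end{lemma}

\begin{proof}
Up to the effect of one server, $Z_0$ is the empirical process of an i.i.d. sample from $R$. Doob's inequality gives $\E\sup_{r\ge k}|Z_0(r)|\le C\sqrt{p(k)}$. Hence $Z_0$ converges in $\|\cdot\|$. By (A1) and (A2), $\|Z_0\|$ and $\sup_{[-L,L]}|\hat N|$ belong to $\Mi$.

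Now $\eta_j=\sqrt n(t_j-j/n)+\hat N(\sigma_j)+o(1)$. Donsker's theorem and (A1) give (i) on compact sets. Large $|u|$ is controlled by Kolmogorov's inequality for the arrivals and by $\E\hat N(k)^4\le Ck^2$. The rest of (ii) follows from the same decomposition, (A3), and the Chernoff bound $\pr[|\sigma_{-Ln}|>y]\le e^{-cny}$ for large $y$.

The sum of the entries of $\bv_j$ increases by $S_j$ at each step. Therefore
\[
-\eta_j\le n^{-1/2}\sum_{0\le i<j}\big(S_i-n(t_{i+1}-t_i)\big)+\|Z_0\|+\|Z_j\| .
\]
H\"older's inequality and (ii) give (iii).
\end{proof}

\subsection{Offsets on bounded intervals}

We realize the convergence in Lemma~\ref{le:sat}(i) almost surely. Write $G*f(u)=\int f(u-y)G(dy)$. For $\kappa\in[-\infty,\infty)$, let $\bu^\kappa$ consist of the $n$ largest of
\[
\big(e_i+(\delta_i\vee\kappa)/\sqrt n-b_0\big)^+,\qquad i<0 .
\]
Thus $\bu^{-\infty}$ is the true state of the servers when customer $0$ starts service.

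\begin{prop}\label{pr:local}
The following hold in probability.

(i) For each $L$, $\sup_{j\le Ln}|\delta_j-\psi(\sigma_j)|/(1+|\sigma_j|)\to0$.

(ii) For all $\kappa<\psi(0)$, the profile of $\bu^\kappa$ converges locally uniformly on $(0,\infty)$ to the continuous function
\[
Z_\infty(r)+\int_{y>r}\big(\psi(r-y)\vee\kappa-\psi(0)\big)G(dy).
\]
The series defining its norm is bounded and has uniformly small tails.

Moreover, $\pr[\sqrt nW^n>x_n]\to\pr[\hat Q>x]$ whenever $0\le x_n\to x<\infty$, and $\pr[\hat Q>x]$ is continuous in $x\ge0$.
\end{prop}

\begin{proof}
{\em Step 1: a local law of large numbers.} Let $f$ be continuous, bounded above, and of at most linear growth. We claim that, locally uniformly in $u$,
\begin{equation}\label{eq:lln}
\Delta^f(u):=\frac1{\sqrt n}\sum_i\Big(1\{e_i+f(\sigma_i)/\sqrt n>u\}-1\{e_i>u\}\Big)\to G*f(u).
\end{equation}
The intervals of a stationary server have intensity $d\sigma\,G(dy)$, so the mean converges. The contribution of one server to the sum is nonzero with probability $O(n^{-1/2})$. By the renewal property, each of its moments is also $O(n^{-1/2})$. Rosenthal's inequality gives $\E|\Delta^f-\E\Delta^f|^6=O(n^{-3/2})$.

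Hence~\eqref{eq:lln} holds uniformly on a grid of mesh $\eps/\sqrt n$ in a compact set. Between grid points, $\Delta^f$ lies between the values of $\Delta^{f-\eps}$ and $\Delta^{f+\eps}$ at the adjacent grid points. This proves the claim. By monotonicity in $f$ we may pass to a subsequence along which~\eqref{eq:lln} holds almost surely for all $f$ at once.

Exactly $n-1$ customers $i<j$ have $e_i>\sigma_j$. Apply~\eqref{eq:lln} to $f-f(\sigma_j)$ at $u=\sigma_j$. Customers $i\ge j$ contribute $o(1)$, because $f$ is continuous. Thus, uniformly for $\sigma_j$ in compact sets,
\begin{equation}\label{eq:count}
\#\Big\{i<j:\ e_i+\frac{f(\sigma_i)}{\sqrt n}>\sigma_j+\frac{f(\sigma_j)}{\sqrt n}\Big\}=n+\sqrt n\,\big[(G*f-f)(\sigma_j)+o(1)\big].
\end{equation}

{\em Step 2: comparison.} Let $\psi_\eps$ be defined by~\eqref{eq:psi} with reward $\eta_\eps(u)=\eta(u)+\eps(1+|u|)$, where $|\eps|<\beta/2$. Then $\psi_\eps=\eta_\eps\vee(G*\psi_\eps)$. Since $\eta(u)/u\to\beta$, nearly optimal rules have $\E|u-T_\nu|\le C(1+|u|)$ for $u\le L+1$, with a random $C$. It follows that $\psi_\eps$ is continuous and $|\psi_\eps-\psi|\le C|\eps|(1+|u|)$ on this half-line.

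For small $\eps>0$ put $f_\pm(u)=\psi_{\pm\eps}(u)\pm\eps^2(u-L)$, extended by a constant beyond $L+1$. On $(-\infty,L+1]$,
\[
f_+\ge(\eta+\eps/2)\vee(G*f_++\eps^2),\qquad f_-\le(\eta-\eps/2)\vee(G*f_--\eps^2).
\]
By~\eqref{eq:sand} and $\eta(u)/u\to\beta$, we have $f_-(\sigma_j)\le\delta_j\le f_+(\sigma_j)$ whenever $\sigma_j$ is below some constant. Equations~\eqref{eq:fcfs} and~\eqref{eq:count} propagate these inequalities, by induction on $j$, up to $j=Ln$. This proves (i).

{\em Step 3: consequences.} The convergence in (ii) follows from (i) and~\eqref{eq:lln}, applied to continuous upper and lower approximations of $(\psi\vee\kappa-\psi(0))1_{(-\infty,0]}$. Boundedness near $r=0$ follows in the same way. For $r\ge1$, the profile lies between those obtained by shifting each residual time in $\bv_0$ by $\pm C(1+\text{age})/\sqrt n$. These are profiles of i.i.d. samples with exponential tails, and their means are $O(e^{-cr})$. Doob's inequality bounds the tail of the norm as in Lemma~\ref{le:sat}.

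Finally, let $m_n$ be the $n$th largest of $b_i+S_i$, $i<0$, so that $W_0=m_n^+$. Since $G(0)=0$, only $o(\sqrt n)$ customers $i\ge0$ have $e_i\le C/\sqrt n$. Therefore (i) and~\eqref{eq:lln} give $\sqrt n\,m_n\to G*\psi(0)$, while $\hat Q=(G*\psi(0))^+$. The variable $G*\psi(0)$ is a supremum of Gaussian variables. It is negative on the event $\{|\xi(u)|\le\beta(1+|u|)/3\text{ for all }u\}$, which has positive probability. By (A4) it has no atom in $[0,\infty)$.
\end{proof}

\subsection{Expected time above a level}

Given $\bv\in\rR_+^n$ with profile $Z$, let $N_i(t)$ count the points in $[0,t]$ of independent renewal processes whose first points are $v_i$. Let $N_\Sigma=\sum_iN_i$. If the servers start from $\bv$ and never idle, customer $m\ge0$ starts after time $t$ exactly when $N_\Sigma(t)\le m$. Define
\[
\Gamma_w(\bv)=\frac{e^{n\gamma_nw}}{n}\sum_{m\ge0}\pr[N_\Sigma(t_m+w)\le m].
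\]

\begin{prop}\label{pr:green}
(i) $\Gamma_w(\bv)\le Ce^{C\|Z\|}$ for all $w\in\rR$ and all $\bv$.

(ii) Suppose $\sqrt nw\to\infty$ and the profiles converge to $Z'$ in the sense of Proposition~\ref{pr:local}(ii). Then $\Gamma_w(\bv)\to\Gamma(Z')$, where $\Gamma(Z')>0$ depends only on $Z'$. Moreover, $|\log\Gamma(Z')-\log\Gamma(Z'')|\le C\|Z'-Z''\|$.
\end{prop}

\begin{proof}
{\em Step 1: the moment generating function.} For $0<s\le3\theta^*/\sqrt n$ define $\gamma=\gamma(s)$ by $\E e^{\gamma S}=e^s$. A tilde refers to the step distribution $e^{\gamma y-s}G(dy)$. For $t\ge0$ let
\[
B(s,t)=e^{n\gamma t}\,\E e^{-sN_\Sigma(t)} .
\]
A change of measure gives $\log B=\sum_iF(v_i)$, where
\[
F(r)=\gamma t+\log\phi(t-r)=\gamma r+\log\chi(r),\qquad \chi(r)=\tilde\E e^{-\gamma R_{t-r}} .
\]
Hence
\begin{equation}\label{eq:B}
\log B=n\E F(R)+\sqrt n\int Z\,dF .
\end{equation}
By~\eqref{eq:phi}, $dF$ is a positive measure with mass at most $Cs$ on each unit interval.

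Let $\varrho(r)=\tilde\E R_{t-r}$. Then $\varrho(r)\le C(1+r)$ and $\chi=1-\gamma\varrho+O(\gamma^2(1+r^2))$. The tilted equilibrium variable $\tilde R$ has density $\bar G-\gamma k+O(\gamma^2e^{-cr})$, for a fixed exponentially decaying function $k$. Stationarity gives $\E\chi(\tilde R)=\E e^{-\gamma\tilde R}$. Expanding the logarithm, we obtain
\begin{equation}\label{eq:EF}
\E F(R)=\gamma^2\Big[\tfrac12\E\big(R^2-\varrho(R)^2\big)+\int(r-\varrho(r))k(r)\,dr\Big]+O(\gamma^3)
\end{equation}
uniformly in $t$. Consequently
\begin{equation}\label{eq:Bbd}
|\log B(s,t)|\le C(1+\|Z\|).
\end{equation}

Now take $s=s_n$ and $t\to\infty$ in the setting of (ii). If $G$ is nonlattice, (A5) shows that $\varrho$ tends to a constant and $\sqrt n\,dF$ tends vaguely to $\theta^*dr$. By~\eqref{eq:B} and~\eqref{eq:EF}, $\log B$ then tends to a constant plus $\theta^*\int Z'$. If $G$ has span $d$ and $t\bmod d\to\varphi\in(0,d)$, the limit is a continuous function of $\varphi$ plus $\theta^*d\sum_{j\ge0}Z'(\varphi+jd)$. Let $\bar B(Z')$ be the limit of $B$, averaged over $\varphi$ in the lattice case. Its logarithm is Lipschitz in $\|\cdot\|$.

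{\em Step 2: a local limit theorem.} Let $s\asymp n^{-1/2}$, and let $\pr_{s,t}$ be the law tilted by $e^{-sN_\Sigma(t)}$. The $N_i(t)$ remain independent, and the law of each has a bounded density with respect to its tilde law. Their third absolute central moments are therefore at most $Ct^{3/2}$ for $t\ge1$.

If $v_i\le t/2$, then also $\max_j\pr_{s,t}[N_i(t)=j]\le C/\sqrt t$. Indeed, the Kolmogorov--Rogozin inequality gives $\tilde\pr[T_{j-1}\le u<T_j]\le C/\sqrt j$, and Chebyshev's inequality covers $j\le u/3$. For such $i$, the characteristic function $\chi_i$ of $N_i(t)$ satisfies
\begin{equation}\label{eq:cf}
\int_{-\pi}^\pi|\chi_i|^2\le C/\sqrt t,\qquad |\chi_i(\omega)|\le e^{-c\min(t\omega^2,1)}\quad(|\omega|\le\omega_0,\ t\ge t_0).
\end{equation}
The first bound is Parseval's identity. For the second, write $1-|\chi_i(\omega)|^2=\E(1-\cos\omega X)$, where $X$ is the symmetrized variable. We have $|X|\le C\sqrt t$ with probability at least $1/2$. At most $C(\eps+|\omega|)\sqrt t+1$ integers $j$ in this range have $\omega j$ within $\eps\min(|\omega|\sqrt t,1)$ of $2\pi\mathbb Z$. They carry mass at most $1/4$ if $\eps$ and $\omega_0$ are small and $t_0$ is large.

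Suppose at least $n/2$ of the $v_i$ are at most $t/2$. Apply the first bound in~\eqref{eq:cf} to two factors and the second to the others. This gives
\[
\int_{K/\sqrt{nt}\le|\omega|\le\omega_0}\prod_i|\chi_i|\le C(e^{-cK^2}+e^{-cn})/\sqrt{nt},\qquad K\ge0 .
\]
By Fourier smoothing, every interval of length $\sqrt n$ has probability at most $C/\sqrt t$ under $\pr_{s,t}$. Moreover, a central limit theorem for $N_\Sigma(t)$ implies the local limit theorem for intervals of length of order $\sqrt n$.

Put $\mu=\gamma'(s_n)$ and $q(t,m)=e^{n\gamma_nt-s_nm}\pr[N_\Sigma(t)\le m]$. For each $s$,
\[
e^{n\gamma(s)t-sm}\pr[N_\Sigma(t)\le m]=B(s,t)\,\E_{s,t}\big[e^{-s(m-N_\Sigma(t))};\,N_\Sigma(t)\le m\big].
\]
Use this with $s=s_n\pm c/\sqrt{n(1+t)}$ to obtain
\begin{equation}\label{eq:qbd}
q(t,m)\le\frac{Ce^{C\|Z\|}}{\sqrt{1+t}}\exp\Big(-\frac{c\,|m-n\mu t|}{\sqrt{n(1+t)}}\Big).
\end{equation}
The bound also holds in the excluded cases. There either $t\le t_0$ or $\|Z\|\ge ct$, and it suffices to bound the last expectation by $1$.

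In the setting of (ii), let $t\to\infty$. Under $\pr_{s_n,t}$, the moment generating function of $(N_\Sigma(t)-n\mu t)/\sqrt{nt}$ at $-h$ equals
\[
\frac{B(s_n+h/\sqrt{nt},t)}{B(s_n,t)}\,e^{c_s^2h^2/2+o(1)} .
\]
By Lyapunov's theorem every subsequential limit is normal. By~\eqref{eq:Bbd} the ratio above stays between constants that do not depend on $h$. So the limit has mean $0$ and variance $c_s^2$, and uniformly in $m$
\begin{equation}\label{eq:qlim}
q(t,m)=\frac{B(s_n,t)}{\theta^*\sqrt{2\pi c_s^2t}}\Big[\exp\Big(-\frac{(m-n\mu t)^2}{2nc_s^2t}\Big)+o(1)\Big].
\end{equation}

{\em Step 3: summation.} For $w\le0$, use the Chernoff bound with $s=s_n/2$. By~\eqref{eq:Bbd}, the $m$th probability in $\Gamma_w$ is at most $Ce^{C\|Z\|}e^{-n\gamma_nw}e^{-cm/n}$, and (i) follows.

Let $w>0$. Tilt the interarrival times by $e^{s_n-n\gamma_n\tau}$. Then $\Gamma_w=n^{-1}\sum_m\E\,q(t_m+w,m)$ under the new law. With $u=m/n$ and $y=\mu\sqrt nw$,
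\[
\big(m-n\mu(t_m+w)\big)/\sqrt n=\beta'u-y+\zeta_m .
\]
Here $\beta'\to(c_a^2+c_s^2)\theta^*-\beta=\beta$, and $\zeta_m$ is a centered random walk with variance at most $Cu$.

The events $\{t_m<u/2-1\}$ and $\{t_m>2u+1\}$ have probabilities at most $e^{-cm}$ and $C/(n+m)$. By~\eqref{eq:qbd} they contribute $o(1)e^{C\|Z\|}$ in total. Outside them, \eqref{eq:qbd} and Chebyshev's inequality bound the $m$th term by
\[
\frac{Ce^{C\|Z\|}}{\sqrt{1+u+w}}\Big[\exp\Big(-\frac{c|\beta'u-y|}{\sqrt{1+u+w}}\Big)+1\wedge\frac{u}{(\beta'u-y)^2}\Big].
\]
The integral over $u$ is at most $Ce^{C\|Z\|}$, which proves (i).

When $y\to\infty$, the same bound shows that the range $|\beta'u-y|>K\sqrt y$ contributes little for large $K$. On the remaining range, in probability, $t_m+w\sim y/\beta$ and $\zeta_m/\sqrt y$ is asymptotically constant. Also, $t_m$ increases at asymptotically unit speed in $u$ on bounded intervals, so $B$ is averaged over its phase. Summing~\eqref{eq:qlim} gives $\Gamma(Z')=\bar B(Z')/(\beta\theta^*)$.
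\end{proof}

\subsection{The rate function}

From now on $S$ is general unless stated otherwise. We drop the index $n$ from $\Lambda_n$ and write
\[
\Lambda^S=\Lambda-c_a^2\theta^2t/2,\qquad I(z,t)=\sup_{\theta\ge0}\{\theta z-\Lambda(\theta,t)\},\qquad D=x/\ell(x).
\]

\begin{lemma}\label{le:rate}
For large $t$, the functions $\Lambda$ and $\Lambda^S$ are power series in $\theta$ with nonnegative coefficients. Their lowest terms are of order $\theta^2t\ell(t)$. For $\rho\ge1$ and $t'\le t$, both satisfy
\begin{equation}\label{eq:scal}
\Lambda(\rho\theta,t)\ge\rho^2\Lambda(\theta,t),\qquad \Lambda(\theta/\rho,\rho t)\le\Lambda(\theta,t),\qquad \Lambda(\theta,t')\le\Lambda(\theta,t).
\end{equation}
For large $x$, restricting the infimum in $J_n(x)$ to $\eps x\le t\le x/\eps$ changes it by a factor $1+O(\eps)$. Moreover,
\begin{equation}\label{eq:size}
J_n(\rho x)\le(\rho^2+o(1))J_n(x),\qquad c\min(D,\sqrt n)\le J_n(x)\le CD .
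\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $\theta^2$ in $\Lambda^S$ is $v(t)=\int_0^t\ell-t/2$. It is of order $t\ell(t)$ because $\ell(\infty)>1/2$. Also,
\[
2v-tv'=t\Big[\int_0^ty(1-y/t)\bar G(y)\,dy-\tfrac12\Big]>0
\]
for large $t$, so $v(t)/t^2$ decreases. The higher coefficients are nonnegative, and for them the second inequality in~\eqref{eq:scal} follows from $p(\rho y)\le p(y)$. The third holds because $\Lambda/t$ increases in $t$.

Thus $I(\rho z,t)\le\rho^2I(z,t)$, $I(z,t)\le I(\rho z,\rho t)$ and $I(z,t)\le I(z,t')$. These inequalities compare $t<\eps x$ with $t=\eps x$, and $t>x/\eps$ with $t=x/\eps$. They also give the first part of~\eqref{eq:size}. For the second part, use $\Lambda\ge c\theta^2t\ell(t)$ and try $\theta=c\min(1/\ell(x),\sqrt n/x)$.
\end{proof}

\begin{lemma}\label{le:mgf}
For all $\eps,K>0$ there is a $C$ such that, for $0\le\theta\le K$, large $t$ and $t'\le t$,
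\[
\log\E e^{\theta(\hat A(t')-\hat N(t'))}\le\Lambda((1+\eps)\theta,t)+C .
\]
\end{lemma}

\begin{proof}
Let $s=\theta/\sqrt n$ and $f(t)=\E e^{-sN(t)}=\E\phi(t-R)$. The Palm formula gives $f'=-(e^s-1)\phi$. Since $\phi/f\ge2-f/\phi$,
\[
st+\log f(t)\le-\frac{s^2t}2+(e^s-1)\,\E\int_0^t\Big(\frac{\phi(u-R)}{\phi(u)}-1\Big)du .
\]
Choose $r_0$ with $U(r)\le(1+\eps)r$ for $r\ge r_0$, and put $s'=(1+2\eps)s$. We claim that
\[
\int_0^t\Big(\frac{\phi(u-r)}{\phi(u)}-1\Big)du\le\int_0^t\big(e^{s'(r\wedge u)}-1\big)du+Cs .
\]
For $r\ge r_0$ this follows from~\eqref{eq:phi}. For $r<r_0$ the integrand is $(1+o(1))\log(\phi(u-r)/\phi(u))$. The integral of this logarithm telescopes and is at most $rsU(t)$, which proves the claim.

Since $\E[e^{s'(R\wedge u)}-1]=s'\int_0^ue^{s'y}p(y)\,dy$, we obtain
\[
\log\E e^{-\theta\hat N(t)}\le\Lambda^S((1+2\eps)\theta,t)+O(\eps)\theta^2t+C .
\]
By (A3) with parameter $(1+\eps)\theta$, we have $\log\E e^{\theta\hat A(t)}\le(c_a^2/2+O(\eps))\theta^2t+C$. Add the two bounds at $t'$, absorb the $O(\eps)$ terms by Lemma~\ref{le:rate}, and rename $\eps$.
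\end{proof}

\section{Proof of Theorem~\ref{th:1}}\label{sec:p1}

Put $\theta_n=\sqrt n\gamma_n$. The main task is to show that
\[
\Pi_n=e^{\theta_nx}\,\pr[\sqrt nW^n>x]
\]
has the same finite limit for every sequence $x=x_n\to\infty$.

\smallskip
{\em Step 1: marking the start.} Let $\iota_m$ be the last maximizer of $\eta_j$ over $j\le m$, and let $\mathcal E_m=\{-n<\iota_m\le0\}$. By stationarity,
\[
\pr[\sqrt nW^n>x]=\frac1n\sum_{m>-n}\pr[\mathcal E_m,\ \sqrt nW_m>x].
\]
Fix $L$. By~\eqref{eq:sand} and Lemma~\ref{le:sat}(ii), the terms with $m<Ln$ add up to $o(e^{-\theta_nx})$. On $\mathcal E_m$ we have $\delta_i\le Y_0$ for all $i\le m$, and therefore $\sqrt nW_m\le Y_0-\eta_m$.

Let $\mathcal F_j$ contain the arrivals and the saturated schedule up to index $j$, but not $S_j$. For $j\ge0$, Proposition~\ref{pr:green}(i) gives
\begin{equation}\label{eq:dom}
\frac{e^{\theta_nx}}n\sum_{m\ge j}\pr[Y_0-\eta_m>x\mid\mathcal F_j]\le Ce^{\theta_n(Y_0-\eta_j)+C\|Z_j\|}.
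\end{equation}

{\em Step 2: discarding two events.} Fix $K$, let $K'=K/(2+\sup_{t\ge0}\E R_t)$, and set
\[
\mathcal H=\{\eta^n(u)>-K'(1+|u|)\text{ for all }u\le0\},\qquad
\mathcal B_m=\{\eta_j>-K\text{ for some }j\in[Ln,m]\}.
\]
By~\eqref{eq:dom} with $j=0$ and Lemma~\ref{le:sat}, the contribution of $\mathcal H^c$ to $\Pi_n$ is at most $\eps_K+o(1)$, where $\eps_K\to0$ as $K\to\infty$. We next show that
\begin{equation}\label{eq:dbl}
\frac{e^{\theta_nx}}n\sum_{m\ge Ln}\pr[\mathcal B_m,\ Y_0-\eta_m>x]\le C_Ke^{-cL}.
\end{equation}
Suppose the index $j$ in $\mathcal B_m$ lies in $((l-1)n,ln]$, where $l\ge L$ is an integer.

If $m\ge ln$, we use $-\eta_{ln}<K+Y_{ln}$. By~\eqref{eq:dom}, these terms contribute at most
\[
C\,\E\exp\big\{\theta_n\big(Y_0-\eta_{ln}/2+(K+Y_{ln})/2\big)+C\|Z_{ln}\|\big\}\le C_Ke^{-cl}.
\]
The last step is H\"older's inequality and Lemma~\ref{le:sat}(ii)--(iii).

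If $m<ln$, then $Y_m>x-Y_0-K$. The probability of this and $Y_0-\eta_m>x$ is at most
\[
\E\exp\big\{\theta_n(Y_0-\eta_m-x)/2+\theta_n(Y_m+Y_0+K-x)\big\}\le C_Ke^{-cm/n}e^{-3\theta_nx/2}.
\]
Summing over $l$ and $m$ proves~\eqref{eq:dbl}.

\smallskip
{\em Step 3: squeezing.} At index $Ln$, form the states $\bu^-=\bu^{-\infty}$ and $\bu^+=\bu^{-K}$ of Proposition~\ref{pr:local}, with customer $Ln$ in place of customer $0$. Let $b_m^\pm$ be the subsequent start times if the servers start from $b_{Ln}+\bu^\pm$ and never idle.

We always have $b^-_m\le b_m$. Outside $\mathcal B_m$, the events $\mathcal E_m$ and $\mathcal E_{Ln}$ coincide. There we also have $b_j^+\ge\sigma_j-K/\sqrt n\ge t_j$ for $Ln\le j\le m$, so induction in~\eqref{eq:fcfs} gives $b_m\le b_m^+$. On $\mathcal E_{Ln}$, both $b_m^\pm$ are at most $\sigma_m+Y_0/\sqrt n$.

Let
\[
\Pi_n^\pm=\E\big[e^{n\gamma_nW_{Ln}}\,\Gamma_{x/\sqrt n-W_{Ln}}(\bu^\pm);\ \mathcal E_{Ln}\cap\mathcal H\big].
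\]
Steps 1 and 2 yield
\begin{equation}\label{eq:sq}
\Pi_n^--C_Ke^{-cL}-o(1)\le\Pi_n\le\Pi_n^++C_Ke^{-cL}+\eps_K+o(1).
\end{equation}
By~\eqref{eq:dom} with $j=0$, we have $\Pi_n^\pm\le C$. By~\eqref{eq:dom} with $j=Ln$, the integrands are uniformly integrable.

The maximizer of $\eta$ over $(-\infty,L]$ is almost surely unique by (A4). Its distance from $L$ has a law that does not depend on $L$. So for $K$ and $L$ outside countable sets, $\mathcal E_{Ln}$ and $\mathcal H$ converge to continuity events. On the limit of $\mathcal H$, stopping at the first negative point shows that $\psi>-K$ on $[0,L]$.

Propositions~\ref{pr:local} and~\ref{pr:green} therefore give $\Pi_n^\pm\to\Pi^\pm$, with limits that do not depend on the sequence $x_n$. On the same event, $(-K-\psi(u))^+\le K|u|$ for $u<0$. The two limiting profiles thus differ at $r$ by at most $K\E(S-L-r)^+$. Hence
\[
\Pi^-\le\Pi^+\le\Pi^-\exp(C_Ke^{-cL}).
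\]
Let $L\to\infty$ and then $K\to\infty$ in~\eqref{eq:sq}. It follows that $\Pi_n\to C_*<\infty$ for every $x_n\to\infty$. Taking $x_n$ to grow slowly and using Proposition~\ref{pr:local}, we get $e^{\theta^*x}\pr[\hat Q>x]\to C_*$.

\smallskip
{\em Step 4: positivity.} Stopping at the first passage over $t$ gives $\hat Q\ge X_t$, where $X_t=\E[\eta(-t-R_t)\mid\xi]$. By~\eqref{eq:ren}, $\Var\xi(u)=(c_a^2+c_s^2)|u|+O(1)$. So the Gaussian variables $X_t$ have means $-\beta t+O(1)$ and covariances $(c_a^2+c_s^2)(t\wedge t')+O(1)$.

For integers $t$ with $|t-x/\beta|\le\sqrt x$, the event $\{X_t>x\}$ has probability of order $x^{-1/2}e^{-\theta^*x}$. The correlation of $X_t$ and $X_{t'}$ is at most $1-(c|t-t'|-C)/x$. Considering $X_t+X_{t'}$ shows that both events occur with probability at most $Cx^{-1/2}e^{-\theta^*x}e^{-c|t-t'|}$. The second moment method gives $\pr[\hat Q>x]\ge ce^{-\theta^*x}$, so $C_*>0$.

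\smallskip
{\em Step 5: uniformity.} Every sequence of values $\sqrt nw$ has a subsequence that converges or tends to infinity. Proposition~\ref{pr:local} and Step~3 therefore prove the assertion for $W^n$.

For $Q^n$ we use~\eqref{eq:little}. If $k/\sqrt n\to x<\infty$, then $\sqrt nH_k\to x$ and Proposition~\ref{pr:local} applies. If $k/\sqrt n\to\infty$, tilt the $k$ ordinary interarrival times by $e^{s_n-n\gamma_n\tau}$. Then $e^{s_nk}\pr[Q^n>k]$ is the expectation, under the new law, of
\[
e^{-n\gamma_nH_0}\cdot e^{n\gamma_nw}\pr[W^n>w]\big|_{w=H_k}.
\]
This variable is bounded and tends to $C_*$ in probability. \qed

\section{Proof of Theorem~\ref{th:2}}\label{sec:p2}

Write $x=x_n$ and $J=J_n(x)$. In~\eqref{eq:little}, $nH_k/k\to1$ in probability and $\pr[nH_k<(1-\eps)k]\le e^{-ck}$. By~\eqref{eq:size}, $J=o(x\sqrt n)$. So it suffices to prove each bound for either $Q^n$ or $W^n$, at levels within a factor $1+O(\eps)$ of $x$.

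Passing to subsequences, we assume that one of two cases holds for all $n$:
\[
\text{(a) } D\le\log^2n,\qquad\qquad\text{(b) } D>\log^2n .
\]
By~\eqref{eq:size}, $J\asymp D\to\infty$ in case (a), and $\log n=o(J)$ in case (b).

\subsection{Upper bound}

Let $X=\hat A-\hat N$, with independent terms. Theorem~3 of~\cite{GG} considers a queue started with $n$ equilibrium residual service times and nobody waiting. It states that the number waiting at any time is stochastically at most $\sup_{t\ge0}(A(t)-\sum_iN_i(t))$. By monotonicity this holds for an empty start, and hence in steady state:
\[
\pr[Q^n>x\sqrt n]\le\pr\big[\sup_{t\ge0}(X(t)-\beta_nt)>x\big].
\]

{\em Step 1: reduction to a grid.} Let $\vartheta=3J/(\eps x)$, which is bounded. Let $h=\delta x$ in case (a) and $h=\delta x/\sqrt n$ in case (b). Then $\log(x/h)=o(J)$. We claim that, for small $\delta$,
\begin{equation}\label{eq:osc}
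\E\exp\{\vartheta\sup_{[0,h]}X\}\le e^J .
\end{equation}
By (A3), $\hat A$ contributes at most $C+C\vartheta^2h$ to the logarithm. In case (b), $-\hat N\le\delta x$ on $[0,h]$, and the claim follows.

In case (a), use $e^y\le1+y+y^2$ for $y\le1$ and~\eqref{eq:ren}. They give $\log\E e^{-\theta\hat N(u)}\le C\theta^2u\ell(x)$ for $u\le x$ and $\theta u\le\sqrt n$. Bound $\sup_{[0,h]}(-\hat N)$ by the sum over $i\ge0$ of the largest positive increment on dyadic intervals of length $2^{-i}h$. H\"older's inequality with weights proportional to $2^{-i/2}$ bounds the logarithmic moment by $C+C\vartheta^2h\ell(x)$. This is at most $C+C\delta J/\eps^2$, proving~\eqref{eq:osc}.

By~\eqref{eq:osc} and a union bound, the following holds except with probability $e^{-J}$: for every $i$, the increase of $X$ from $ih$ within $[ih,(i+1)h]$ is at most $\eps(x+ih)$. It remains to bound the probability that $X(t)>\rho(x+\beta t)$ for some $t\in h\mathbb N$, where $\rho=1-O(\eps)$.

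\smallskip
{\em Step 2: the grid.} Let $T\in h\mathbb N$ be within $h$ of $x/\eps$. If such a $t$ exists, then for some grid point $u<T$ one of two things happens. Either $X(u)>\rho(x+\beta u)$, or $X(u+mT)-X(u)>m\rho\beta T$ for some $m\ge1$.

By Lemmas~\ref{le:rate} and~\ref{le:mgf}, the first event has probability at most $e^{-(1-O(\eps))J}$. For $u<\eps x$ we use the bound at $t=\eps x$; the optimal $\theta$ is then bounded in all cases.

For the second event, apply Jensen's inequality and the maximal ergodic inequality to the exponentials of the stationary increments of $X$ over length $T$. Its probability is at most $\inf_\theta\E e^{\theta(X(T)-\rho\beta T)}$. Since $\beta T\ge(1-O(\eps))(x+\beta T)$, this is again at most $e^{-(1-O(\eps))J}$. There are $e^{o(J)}$ choices of $u$, and the upper bound follows.

\subsection{Lower bound}

Choose $t\in[\eps x,x/\eps]$ such that $I=I(z,t)\le(1+O(\eps))J$, where $z=x+\beta t$. Let $\theta$ attain the supremum in $I$. Lemma~\ref{le:rate} shows that $\theta$ is bounded, $I\le\theta z\le2I$, and
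\[
z_S:=z-c_a^2\theta t=\partial_\theta\Lambda^S(\theta,t)\asymp x .
\]
Below, $\delta$ is small compared with $\eps$. The constants $C$ may depend on $\eps$ but not on $\delta$.

Observe the stationary queue at time $0$. Renumber the past customers so that their ages are $a_1<a_2<\cdots$, and let $\hat a_j=a_j-W_j$. Define
\[
g(a,y)=\big|(a-y,a]\cap[0,t]\big|,\qquad g^U(a,y)=U\big((a-y,a]\cap[0,t]\big).
\]
A bar denotes integration over $y$ with respect to $G$. We have $\bar g(a)=\pr[a-t<R\le a]$. The renewal equation gives $\bar g^U(a)=\pr[t+R_t>a]$ for $a\ge0$. Put
\[
Y=\sum_j\big(g(a_j,S_j)-\bar g(a_j)\big).
\]

{\em Step 1: arrivals.} Let $A(u)$ count the ages up to $u$. Let $\mathcal A$ be the event that
\[
|A(u)-\lambda_nu|\le\delta^2n(u+t)\quad\text{for all }u,
\]
and that both $\sum_j\bar g(a_j)-\lambda_nt$ and $\sum_j\bar g^U(a_j)-\lambda_nU(t)$ are within $\delta x\sqrt n$ of $c_a^2\theta t\sqrt n$. Then
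\begin{equation}\label{eq:A}
\pr[\mathcal A]\ge\exp\{-c_a^2\theta^2t/2-\delta I\}.
\end{equation}
To see this, tilt the last $\lambda_nt$ interarrival times by $e^{-\theta\lambda_n\tau/\sqrt n}$. This adds $c_a^2\theta\sqrt n\,(u\wedge t)+o(x\sqrt n)$ to the mean of $A(u)$. Increments over length $u$ fluctuate by $O(\sqrt{nu})$. The two sums are the averages of $A(R+t)-A(R)$ and $A((t+R_t)-)$ over $R$ and $R_t$. So Kolmogorov's and Markov's inequalities show that $\mathcal A$ has tilted probability tending to $1$. The log-likelihood ratio is $c_a^2\theta^2t/2+o(I)$ in probability, and~\eqref{eq:A} follows.

\smallskip
{\em Step 2: service times.} Condition on arrivals in $\mathcal A$. Then $Y$ is a sum of independent centered terms bounded by $t$. Let $\kappa$ be its cumulant generating function. We claim that, for $\vartheta\le2\theta$,
\begin{equation}\label{eq:kap}
\kappa\big((1+C\delta)\vartheta/\sqrt n\big)\ge\min\{\Lambda^S(\vartheta,t),\ \delta^2nt/6\}.
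\end{equation}
Let $e_s(a)=\E[e^{sg}-1-sg]$ with $g=g(a,S)$. This is largest at $a=t$. The $j$th term of $\kappa(s)$ is $\log(1+s\bar g+e_s)-s\bar g\ge0$, evaluated at $a_j$. Put $t'=(1-\delta)t$.

Suppose $e_s(t)\le\delta$. Then the $j$th term is at least $(1-\delta)e_s(a_j)-s^2\bar g(a_j)/2$. For $y\le t'$ and $S>y$, we have $g(a,S)>y$ exactly when $y<a<t+S-y$. On $\mathcal A$ it follows that
\[
\sum_j\pr[g(a_j,S)>y]\ge(1-C\delta)\,n\,\big[(t'-y)\bar G(y)+p(y)\big].
\]
Integration by parts gives $\sum_je_s(a_j)\ge(1-C\delta)ns^2\int_0^{t'}(t'-y)e^{sy}p(y)\,dy$. By Lemma~\ref{le:rate}, $\kappa(s)\ge\Lambda^S((1-C\delta)s\sqrt n,t)$.

Suppose instead that $e_s(t)>\delta$. Then $e_{s/(1-\delta)}(a)>\delta$ for all $a\in[t',t]$. At least $\delta nt/2$ ages lie in this interval, and each contributes at least $\delta/3$ to $\kappa(s/(1-\delta))$. This proves~\eqref{eq:kap}.

Let $b=z_S\sqrt n/(1+C\delta)$, and let $s$ maximize $sb-\kappa(s)$. By Lemma~\ref{le:rate}, $\Lambda^S(2\theta,t)\ge2\theta z_S$. So~\eqref{eq:kap} and concavity give
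\[
sb\le2\theta z_S\le4I,\qquad sb-\kappa(s)\le\theta z_S-\Lambda^S(\theta,t)=I-c_a^2\theta^2t/2 .
\]
We will use the elementary bound
\begin{equation}\label{eq:mom}
\E\big[(t+S)(1+S\wedge t)^2\big]\le Ct\ell(t).
\end{equation}
It gives $\kappa'(r)\le Crnt\ell(t)$ for $r\le1/t$. Since $\kappa'(s)=b$, we get $sb\ge c\min(D,\sqrt n)\to\infty$.

For $y\le t$ we have $y^2e^{sy}\le(t+1/s)\,y(e^{sy}-1)$. Hence $\kappa''(s)\le(t+1/s)b=o(b^2)$. Under the tilt $e^{sY}$, therefore, $Y/b\to1$ in probability. Consequently, on $\mathcal A$,
\begin{equation}\label{eq:Y}
\pr\big[Y\ge(z_S-C\delta x)\sqrt n\ \big|\ \text{arrivals}\big]\ge\exp\{-(1+C\delta)I+c_a^2\theta^2t/2\}.
\end{equation}

{\em Step 3: case (b).} The quantity $g(a_j,S_j)$ is the service that customer $j$ would receive during $[-t,0]$ if it did not wait. If $W_j\le w$, this service is actually given within $[-t,w]$. Hence
\[
\sum_jg(a_j,S_j)1\{W_j>w\}\ge\sum_jg(a_j,S_j)-n(t+w).
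\]
Since $W_j$ is independent of $S_j$, the left side has mean $\lambda_nt\,\pr[W^n>w]$.

Take $w=(1-\eps)x/\sqrt n$. On $\mathcal A$ and the event in~\eqref{eq:Y}, the right side is at least $\eps x\sqrt n/2$. By~\eqref{eq:A} and~\eqref{eq:Y},
\[
\pr[W^n>w]\ge cn^{-1/2}e^{-(1+C\delta)I}.
\]
This suffices because $\log n=o(J)$.

\smallskip
{\em Step 4: case (a).} Here the factor $n^{-1/2}$ is too costly, and we use the weights $U$. At most $n$ customers are in service at any time, so $\sum_jg^U(\hat a_j,S_j)\le nU(t)$. The function $\bar g^U$ vanishes on $(-\infty,0)$, and on $[0,\infty)$ it is nonincreasing and at most $1$. Thus $\sum_j\bar g^U(\hat a_j)\ge\sum_j\bar g^U(a_j)-Q^n$. Combining the two inequalities,
\begin{equation}\label{eq:lin}
Q^n\ge\sum_j\bar g^U(a_j)-nU(t)+Y+M,\qquad M=\sum_j\big(d_j(S_j)-\bar d_j\big),
\end{equation}
where $d_j(y)=g^U(\hat a_j,y)-g(a_j,y)$. Given the arrivals, $M$ is a martingale sum in order of arrival, with terms bounded by $Ct$.

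We bound its predictable variation on $\mathcal A\cap\{Q^n\le k\}$, where $k=x\sqrt n$. Choose $L$ with $\E[S\wedge L]\ge1-\delta/2$. By Hoeffding's inequality, except with probability $e^{-c_\delta n}$,
\[
\sum_{k<i\le j}S_i\wedge L\ge(1-\delta)j-\delta nt\quad\text{for all }j .
\]
For $j>k$ these customers all started service in $[-\hat a_j,0]$, so the left side is at most $n(\hat a_j+L)$. Therefore
\begin{equation}\label{eq:fluid}
a_j-\hat a_j^+\le C\delta(t+a_j)\quad\text{for all }j .
\end{equation}

Fix $y$ in the support of $G$. By~\eqref{eq:fluid}, each $u\le t+y$ lies in at most $C\delta n(t+y)$ of the intervals $[\hat a_j^+,a_j]$. The function $g(\cdot,y)$ has total variation $2(y\wedge t)$. Hence
\[
\sum_j|g(\hat a_j,y)-g(a_j,y)|^2\le C\delta n(t+y)(y\wedge t)^2 .
\]
By Blackwell's theorem, $|g^U(a,y)-g(a,y)|\le\delta(1+y\wedge t)$ unless $a$ is within a constant $L_\delta$ of $0$ or of $t+y$. At most $C\delta n(t+y)$ of the $\hat a_j$ are exceptional in this sense, and for them the difference is at most $C(1+y\wedge t)$. At most $Cn(t+y)$ terms are nonzero. Thus
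\[
\sum_jd_j(y)^2\le C\delta n(t+y)(1+y\wedge t)^2 .
\]
By~\eqref{eq:mom}, the predictable variation of $M$ is at most $C\delta nt\ell(t)$.

By (A6), and since $D\le\log^2n$, on $\mathcal A$
\[
\pr\big[M<-\eps x\sqrt n,\ Q^n\le k\ \big|\ \text{arrivals}\big]\le e^{-cD/\delta}+e^{-c_\delta n}\le e^{-3I}
\]
for small $\delta$. This is negligible compared with~\eqref{eq:Y}.

Finally, $U(t)\sim t$. On $\mathcal A$, the event in~\eqref{eq:Y} and $\{M\ge-\eps x\sqrt n\}$, inequality~\eqref{eq:lin} gives $Q^n>(1-2\eps)x\sqrt n$. Therefore
\[
\pr[Q^n>(1-2\eps)x\sqrt n]\ge\tfrac12e^{-(1+C\delta)I}.
\]
Letting $\delta$ and then $\eps$ tend to $0$ completes the proof. \qed

\section{Proof of Corollary~\ref{co}}\label{sec:p3}

(i) If $S$ has an exponential moment, Theorem~\ref{th:1} gives $\pr[Q^n>k]\asymp e^{-s_nk}$ uniformly in $k$. Since $\sqrt ns_n\to\theta^*$, the moments are bounded exactly when $\theta<\theta^*$. Otherwise, $\Lambda_n(\theta,t)/t\to\infty$ as $t\to\infty$ for all $n$ and $\theta>0$. So $J_n(x_n)=o(x_n)$ for a sufficiently fast sequence $x_n$, and Theorem~\ref{th:2} rules out every $\theta>0$.

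By Lemma~\ref{le:rate}, in the other parts we may take $t\asymp x$ and $\theta\le C/\ell(x)$. Write $\sigma^2=c_a^2+c_s^2$.

(ii) Dominated convergence gives $\Lambda\sim\sigma^2\theta^2t/2$, and $\inf_t(x+\beta t)^2/(2\sigma^2t)=\theta^*x$.

(iii) Let $L=\log(x^{\alpha-1}/\sqrt n)$, which is of order $\log x$, and let $\vartheta=\sqrt nL/t$. We have $p(y)=y^{1-\alpha+o(1)}$. Splitting the integral at $y=\sqrt n/\theta$ gives
\[
\theta\int_0^t(e^{\theta y/\sqrt n}-1)p(y)\,dy\le o(1)+\sqrt n\,e^{\theta t/\sqrt n}x^{1-\alpha+o(1)} .
\]
So $\Lambda=\sigma^2\theta^2t/2+o(\theta t)$ if $\theta\le(1-\eps)\vartheta$. If $\theta\ge(1+\eps)\vartheta$, the range $(1-\eps/2)t\le y\le t$ shows that $\Lambda/(\theta t)\to\infty$. Hence
\[
I(x+\beta t,t)\sim\sup_{\theta\le\vartheta}\{\theta(x+\beta t)-\sigma^2\theta^2t/2\}.
\]
Taking $\theta=\vartheta\wedge\theta^*$ bounds this below by a convex combination of $\theta^*x$ and $\beta\sqrt nL$. The choices $t=x/\beta$ and $t/x$ large give the matching upper bounds.

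(iv) Here $\theta t/\sqrt n\to0$, so
\[
\Lambda\sim\frac{C_S\,\theta^2t^{3-\alpha}}{(\alpha-1)(2-\alpha)(3-\alpha)} .
\]
The infimum is attained asymptotically at $t=(3-\alpha)x/((\alpha-1)\beta)$, which gives the stated value. \qed

\section{Conclusions}

For light-tailed service times, the QED limit describes the stationary queue with vanishing relative error at every level. For all nondegenerate service times with a finite mean, $J_n$ gives the logarithmic asymptotics at every level. Without an exponential moment we have not determined the factor in front of $e^{-J_n}$. We expect that the finite-$n$ bound of~\cite{GG} is then accurate up to a constant factor, uniformly in the level, but we have not proved this.

\appendix
\section{Appendix: Standard tools}

\noindent{\bf (A1)} A process with monotone right-continuous paths on a compact interval and square-integrable endpoint values satisfies the central limit theorem in the supremum norm. The expected norms of the normalized centered sums are bounded~\cite[Example~2.11.16 and Lemma~2.3.11]{VW}.

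\smallskip\noindent{\bf (A2)} Let $X_i$ be i.i.d. centered random vectors whose norm has an exponential moment. If $\E\|n^{-1/2}\sum_{i\le n}X_i\|$ is bounded, then $\|n^{-1/2}\sum_{i\le n}X_i\|\in\Mi$. This follows from Yurinskii's representation of the centered norm as a martingale with increments bounded by $n^{-1/2}(\|X_i\|+\E\|X_i\|)$~\cite{Yu}.

\smallskip\noindent{\bf (A3)} For $\eps,K>0$, large $n$, $0<\theta\le K$ and $y\ge0$,
\[
\pr\Big[\sup_{t\ge0}\big(\hat A(t)-(c_a^2+\eps)\theta t/2\big)>y\Big]\le2e^{-\theta y}.
\]
Indeed, let $s=\theta/\sqrt n$ and define $\gamma$ by $\E e^{-\gamma\lambda_n\tau}=e^{-s}$. Then $\gamma/s=1+(c_a^2+o(1))s/2$. Apply Doob's inequality to the martingale $\exp\{sj-\gamma\lambda_nt_j\}$.

\smallskip\noindent{\bf (A4)} A finite supremum of countably many jointly Gaussian variables has no atom except possibly at the lower end of its support~\cite{Ts}. A continuous Gaussian process with nondegenerate increments on a $\sigma$-compact metric space almost surely has at most one maximizer~\cite[Lemma~2.6]{KP}.

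\smallskip\noindent{\bf (A5)} Let $G_n\Rightarrow G$ be distributions with the same support and uniformly exponential tails, and let $U_n$ be their renewal measures. Let $t_n\to\infty$, along multiples of the span $d$ if $G$ is lattice. Then $U_n(t_n+\cdot)$ converges vaguely to Lebesgue measure, or to $d$ times the counting measure on $d\mathbb Z$. Consequently the mean overshoots converge.

To prove this form of the uniform renewal theorem, note that every vague limit point is translation bounded and invariant under convolution with $G$. By the Choquet--Deny theorem it is a multiple of the stated measure. The identity $\bar G_n*U_n=1$ fixes the multiple.

\smallskip\noindent{\bf (A6)} If $M$ is a martingale sum with terms bounded by $b$ and predictable variation $V$, then $\pr[M\le-y,\ V\le v]\le\exp\{-y^2/(2v+2by)\}$~\cite{Fr}.

\end{document}
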